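\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb,enumerate,times}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PS}{\ZZ[[x]]}
\newcommand{\val}{\mathsf{val}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\MTDD}{\mathrm{MTDD}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Gap}{\mathsf{GapPSPACE}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1\;&\;#2\\#3\;&\;#4\end{pmatrix}}

\begin{document}

\title{Determinants of Narrow Succinct Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lohrey and Schmidt-Schau{\ss} proved that it is $\PSPACE$-complete to decide whether a matrix given by a multi-terminal decision diagram (MTDD) has determinant zero. We find the exact width at which this hardness begins. Over $\ZZ$ and over every ring $\ZZ_n$ the problem is $\PSPACE$-complete for MTDDs with three variables of each height, and it is solvable in polynomial time for two. Computing the integer determinant is $\Gap$-complete for three variables of each height. The hard matrices have entries $0$ and $1$ and complete ordered binary decision diagrams of width four. This is optimal too, unless $\PSPACE=\coRP$. For tensor trains, which subsume MTDDs with addition, singularity is $\PSPACE$-hard at rank three and belongs to the counting hierarchy at rank two.
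\end{abstract}

\section{Introduction}

A matrix with exponentially many rows may have a short description, and one would like to do linear algebra on that description without expanding it. Multi-terminal decision diagrams (MTDDs) \cite{FMY97} are a standard format for this purpose. An MTDD is a system of rules
\begin{equation}\label{eq-block}
A\to\mat{A_{1,1}}{A_{1,2}}{A_{2,1}}{A_{2,2}},
\end{equation}
each of which assembles a variable of height $i$ from four variables of height $i-1$. Variables of height $0$ are scalars, so a variable of height $i$ stands for a matrix of dimension $2^i$. Equivalently, an MTDD is an ordered binary decision diagram (OBDD) that reads the bits of the row and column indices alternately and outputs the matrix entry.

Lohrey and Schmidt-Schau{\ss} \cite{LS} showed that products and equality tests take polynomial time once MTDDs are extended by addition rules. They also showed that the determinant is intractable even without addition. Its vanishing is $\PSPACE$-complete over $\ZZ$ and over every $\ZZ_n$, and its value over $\ZZ$ is $\Gap$-complete.

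Their hard instances encode configuration graphs of Turing machines. The usual examples of MTDDs are much narrower. The identity matrix and the Walsh matrix need two variables of each height, and the triangular all-ones matrix needs three. So we ask how wide a diagram must be for the determinant to become hard. There are two parameters. The \emph{width} is the largest number of rules \eqref{eq-block} of one height. The \emph{row width} is the largest number of different rows in the rules of one height. In the OBDD they count the nodes that test a given row bit and a given column bit, respectively.

Our first contribution is that both completeness results of \cite{LS} hold for width three and row width four, with entries $0$ and $1$ (Theorem~\ref{thm-hard}). Our second contribution is that neither number can be lowered, even if the other is unrestricted. For width two, vanishing of the determinant is in $\Ptime$ (Theorem~\ref{thm-two}). For row width three it is in $\Ptime$ over $\ZZ_n$ and in $\coRP$ over $\ZZ$ (Theorem~\ref{thm-rows}). Thus, unless $\PSPACE=\coRP$,
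\begin{quote}
\emph{vanishing of the determinant for width $w$ and row width $r$ is $\PSPACE$-complete if and only if $w\ge3$ and $r\ge4$.}
\end{quote}
Addition rules do not move the width threshold over $\ZZ$ or a prime field, unless $\PSPACE$ equals the counting hierarchy (Theorem~\ref{thm-train}).

Three variables leave little room for checking transitions of a Turing machine, and our lower bound does not build a configuration graph. Instead, we eliminate the diagram from the top. Everything above a given height is summarized by one power series, and the rules of the next height transform this series. We give seven sets of rules whose transformations simulate a machine with two registers. This machine can multiply polynomials of exponential degree and extract their even and odd parts, which is enough to evaluate quantified formulas.

\section{Related work}

\paragraph*{\bf Succinct determinants.}
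The closest earlier result is the one in \cite[Section~6.3]{LS}. The automata in its proof have a bounded number of states per layer. That bound depends on the simulated machine and its encoding, and it is not estimated there. For matrices given by boolean circuits, $\PSPACE$-completeness is due to Grenet, Koiran, and Portier \cite{GKP13}. Malod \cite{Mal11} gave an algebraic counterpart.

\paragraph*{\bf Bounded width and tensor trains.}
Reachability is $\PSPACE$-complete for graphs given by OBDDs \cite{FKVV99}, and several graph problems are known to remain hard for some constant width, see Sawitzki \cite{Saw06}. We know of no earlier exact width threshold for the determinant. The linear version of an MTDD is called a tensor train \cite{Ose11} or a matrix product operator. Kliesch, Gross, and Eisert \cite{KGE14} proved that positivity of such operators is $\NP$-hard. Our upper bound for rank two uses the recent theorem of Andrews, Garg, and Schost \cite{AGS26} on polynomial equations.

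\paragraph*{\bf Arithmetization and register programs.}
Describing polynomial space by alternating sums and products goes back to Shamir \cite{Sha92} and Babai and Fortnow \cite{BF91}, and rests on Savitch's recursion \cite{Sav70}; see also Poizat's summation circuits \cite{Poi08}. Lemma~\ref{lem-normal} is a version of this known fact. Ben-Or and Cleve \cite{BC92} evaluate formulas with a constant number of registers, and Bringmann, Ikenmeyer, and Zuiddam \cite{BIZ18} save width by computing approximately. Our register machine is in the same spirit. It stores multivariate polynomials by Kronecker substitution.

\section{Preliminaries}

Throughout, $S$ is $\ZZ$ or a fixed ring $\ZZ_n$ with $n\ge2$. A function is in $\#\PSPACE$ \cite{Lad89} if it counts the accepting computations of a nondeterministic polynomial space machine all of whose computations are finite. Differences of two such functions form the class $\Gap$. Completeness refers to logspace reductions, and a reduction between functions must preserve the value exactly. The counting hierarchy $\CH$ is the union of $\mathsf{PP},\mathsf{PP}^{\mathsf{PP}},\ldots$; it is contained in $\PSPACE$.

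We write $I$ for identity matrices and $P\otimes M$ for the block matrix $(P_{i,j}M)_{i,j}$. Let $e=(1,1)^T$ and $J=ee^T$. For a $(2\times2)$-matrix $K$ put
$$\delta(K)=e^T\adj(K)\,e=K_{1,1}+K_{2,2}-K_{1,2}-K_{2,1}.$$
We use Sylvester's identity $\det(I+MN)=\det(I+NM)$, where $M$ and $N$ may be rectangular.

For a power series $g=\sum_n g_nx^n\in\PS$ let
$$\hat g=g(x^2),\qquad \sigma_0g=\sum_n g_{2n}x^n,\qquad \sigma_1g=\sum_n g_{2n+1}x^n.$$
Then
\begin{equation}\label{eq-sigma}
\sigma_1(xg)=\sigma_0g\qquad\text{and}\qquad\sigma_1((1+x)g)=\sigma_0g+\sigma_1g.
\end{equation}

A \emph{quantified expression} consists of a CNF formula $\varphi(z_1,\ldots,z_n)$ and operations $\circ_1,\ldots,\circ_n\in\{+,-,\cdot\}$. Let $\varphi_n\colon\{0,1\}^n\to\{0,1\}$ be the truth function of $\varphi$, and let
$$\varphi_{i-1}(z_1,\ldots,z_{i-1})=\varphi_i(z_1,\ldots,z_{i-1},0)\circ_i\varphi_i(z_1,\ldots,z_{i-1},1).$$
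The \emph{value} of the expression is the integer $\varphi_0$.

\begin{lemma}\label{lem-normal}
Let $F\in\Gap$. From an input $y$ one can compute in logspace a quantified expression with value $F(y)$.
\end{lemma}

\begin{proof}
Consider one of the two machines for $F$. We may assume that it has a single accepting configuration $c_f$, in which it halts, and that a computation is determined by its sequence of configurations. Encode configurations by $s$ bits, with $s$ polynomial in $|y|$, and let $c_0$ be the initial one. Let $N_0(c,c')$ be $1$ if $c'$ is a successor of $c$ or $c=c'=c_f$, and $0$ otherwise. Put $N_{i+1}=N_i^2$. The number of accepting computations is $N_s(c_0,c_f)$. Moreover,
$$N_{i+1}(c,c')=\sum_{a\in\{0,1\}^s}\ \prod_{b\in\{0,1\}}\ \sum_{d,d'\in\{0,1\}^s}\chi\cdot N_i(d,d'),$$
where $\chi$ is $1$ if $(b,d,d')\in\{(0,c,a),(1,a,c')\}$ and $0$ otherwise.

Unfold this recursion with fresh variables. A factor with values in $\{0,1\}$ can be moved inside a sum or product over a variable on which it does not depend. So $N_s(c_0,c_f)$ is a prefix of sums and products applied to a boolean function. Use the same $s$, and hence the same prefix, for both machines. A new outermost variable with the operation $-$ selects the machine. The resulting boolean function has a circuit that can be constructed in logspace. Finally, add an innermost sum over one new variable for each gate, and let $\varphi$ say that all gate values are correct and the output is $1$.
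\qed
\end{proof}

\section{Narrow matrix representations}

\subsection{Multi-terminal decision diagrams}

An MTDD $G$ over $S$ has finitely many variables, each with a height and one rule. A variable of height $0$ evaluates to an element of $S$, given in binary. (In \cite{LS} it is given by a circuit of additions, which is polynomially equivalent.) A variable of height $i\ge1$ has a \emph{block rule} \eqref{eq-block} whose four entries have height $i-1$. There is a single variable of the largest height $h$, and $\val(G)$ is the $(2^h\times2^h)$-matrix to which it unfolds. An $\MTDD_+$ may also contain acyclic rules $A\to B+C$ between variables of equal height.

The \emph{width} of $G$ is the maximum, over $i\ge1$, of the number of block rules of height $i$. The \emph{rows} of the rule \eqref{eq-block} are the pairs $(A_{1,1},A_{1,2})$ and $(A_{2,1},A_{2,2})$. The \emph{row width} is the maximum, over $i\ge1$, of the number of different rows in the block rules of height $i$. The variables and rows of an MTDD are the nodes of a complete OBDD, that is, one in which every path tests every bit. Not counting terminals, the width of this OBDD is the larger of our two parameters.

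\subsection{Tensor trains}\label{sec-trains}

A \emph{tensor train of rank $w$} over $S$ consists of scalars $M_{0,a}\in S$ and matrices $P_{i,a,b}\in S^{2\times2}$ for $1\le i\le h$ and $1\le a,b\le w$. It represents $M_{h,1}$, where
$$M_{i,a}=\sum_{b=1}^wP_{i,a,b}\otimes M_{i-1,b}.$$
An $\MTDD_+$ of width $w$ can be rewritten in polynomial time as a tensor train of rank $w$. Indeed, every variable of positive height is a linear combination of the variables of that height that have block rules, and the coefficients have polynomially many bits. The scalars are absorbed into the matrices $P_{1,a,b}$.

\section{Hardness of the determinant for width three}

We first translate diagrams of width three into programs that act on one power series. We then store two series in one and use them to evaluate quantified expressions. All calculations in this section are over $\ZZ$.

\subsection{Layers and power series}

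Suppose that each height has three variables $A,B,C$. In the right-hand side of a rule we write
$$x\ \text{ for }A,\qquad 1\ \text{ for }B,\qquad 0\ \text{ for }C.$$
The three rules of one height then become $(2\times2)$-matrices $P_A,P_B,P_C$ with entries in $\{x,1,0\}$, which we regard as matrices over $\PS$. Put
$$U=P_A-P_C,\qquad V=P_B-P_C.$$
We call $L=(P_A,P_B,P_C)$ a \emph{layer} if $\det(V-zU)\equiv\pm1\pmod x$ in $\ZZ[x,z]$. In that case $V$ is invertible over $\PS$, and $T=V^{-1}U$ satisfies $T^2\equiv0\pmod x$. Hence $g(T)$ is defined for every $g\in\PS$. Let
$$H=g(T)V^{-1},\qquad W=I+P_CH.$$
The layer is \emph{applicable} to $g$ if $\det W$ has constant term $1$, and then we define
$$L(g)=e^THW^{-1}e\in\PS.$$

A triple $(A,B,C)$ of integer $(d\times d)$-matrices is \emph{regular} if $Z=B-C$ has determinant $\pm1$ and $X=Z^{-1}(A-C)$ is nilpotent. For a regular triple put $Y=Z^{-1}C$ and
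$$D_g(A,B,C)=\det(I+Yg(X)).$$
The next lemma explains the definition of $L(g)$.

\begin{lemma}\label{lem-layer}
Let $(A,B,C)$ be a regular triple of dimension $d$, and let $(A',B',C')$ be built from it by the rules of a layer $L$. Then $(A',B',C')$ is regular, and $\det(B'-C')=1$ if $d$ is even. If $L$ is applicable to $g$, then
$$D_g(A',B',C')=D_{L(g)}(A,B,C).$$
\end{lemma}

\begin{proof}
For a matrix $P$ over $\PS$, let $P[X]$ be the block matrix obtained by substituting $X$ into every entry. This substitution respects sums and products. Since $X$ is similar over $\QQ$ to a strictly triangular matrix, $\det P[X]=(\det P(0))^d$ for square $P$.

We have $A=Z(Y+X)$, $B=Z(Y+I)$, and $C=ZY$. Therefore
$$A'=(I\otimes Z)(J\otimes Y+P_A[X]),$$
and likewise for $B'$ and $C'$. For the new triple this gives
$$Z'=(I\otimes Z)V[X],\qquad X'=T[X],\qquad Y'=V[X]^{-1}(J\otimes Y+P_C[X]).$$
So $\det Z'=(\det V(0))^d=(\pm1)^d$. From $T^{2d}\equiv0\pmod{x^d}$ and $X^d=0$ we see that $X'$ is nilpotent and $g(X')=g(T)[X]$. Using Sylvester's identity in the first and last steps, we obtain
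\begin{align*}
D_g(A',B',C')&=\det\bigl(I+(J\otimes Y+P_C[X])\,H[X]\bigr)\\
&=\det\bigl(W[X]+e[X]\;Y\;(e^TH)[X]\bigr)\\
&=\det W[X]\cdot\det\bigl(I+Y\,(e^THW^{-1}e)[X]\bigr).
\end{align*}
Applicability gives $\det W[X]=1$.
\qed
\end{proof}

A \emph{layer program} is a finite sequence of layers. It \emph{takes $f$ to $g$} if its layers can be applied from left to right, starting with $f$, and the result is $g$. A program of length $h$ also defines an MTDD of width at most three. Its $j$-th layer gives the rules of height $h+1-j$, and at height $h$ we keep only $B$. At height $0$ the variables $A,B,C$ have the values $1,0,1$.

\begin{corollary}\label{cor-program}
If a layer program of length at least two takes $1$ to $g$, then its MTDD $G$ satisfies $\det(\val(G))=1-g(0)$.
\end{corollary}

\begin{proof}
The triple $(1,0,1)$ is regular with $X=0$ and $Y=-1$, so $D_g(1,0,1)=1-g(0)$. By Lemma~\ref{lem-layer}, the triple $(A,B,C)$ at the top is regular, $\det(B-C)=1$, and $D_1(A,B,C)=D_g(1,0,1)$. Finally, $D_1(A,B,C)=\det B/\det(B-C)$.
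\qed
\end{proof}

\subsection{Seven layers}

We use only the layers in Table~\ref{tab-layers}. In each line of the table the three matrices together have four different rows. Hence all our MTDDs have row width at most four.

\begin{table}[t]
\caption{The seven layers. The last column shows that each of them is a layer.}\label{tab-layers}
$$
\begin{array}{c@{\qquad}c@{\quad}c@{\quad}c@{\qquad}c}
&P_A&P_B&P_C&\det(V-zU)\\[1mm]\hline\\[-2mm]
L_1&\mat x0x0&\mat1011&\mat00x0&1-zx\\[4mm]
L_2&\mat xx0x&\mat1001&\mat0x0x&(1-zx)(1-x)\\[4mm]
L_3&\mat0010&\mat1x01&\mat0000&1+zx\\[4mm]
L_4&\mat00x0&\mat1x01&\mat0000&1+zx^2\\[4mm]
L_5&\mat xx10&\mat1011&\mat0000&1-z^2x\\[4mm]
L_6&\mat1xx0&\mat011x&\mat0000&-(1-zx+z^2x^2)\\[4mm]
L_7&\mat00x1&\mat1100&\mat0101&-(1-z^2x)
\end{array}
$$
\end{table}

Define $\eta_n$ by $\sum_n\eta_nz^n=1/(1-z+z^2)$. This sequence repeats $1,1,0,-1,-1,0$.

\begin{lemma}\label{lem-seven}
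Let $g=\sum_ng_nx^n$. In each of the following cases the layer is applicable and has the stated value.
\begin{align*}
L_1(g)&=g_0+(1-g_0)\,xg,\\
L_2(g)&=g/(1-x)&&\text{if }g_0=0,\\
L_3(g)&=(2-x)g_0-(1-x)^2\,(g(-x)-g_0)/x,\\
L_4(g)&=(2-x)g_0-(1-x)^2\,(g(-x^2)-g_0)/x,\\
L_5(g)&=\sigma_0g+\sigma_1g,\\
L_6(g)&=\textstyle\sum_{n\ge1}g_n\bigl(\eta_{n-1}x^{n-1}+2(\eta_n-\eta_{n-1})x^n-\eta_nx^{n+1}\bigr)&&\text{if }g_0=0,\\
L_7(g)&=(1-x)\,\sigma_1g\,/\,(1-\sigma_0g-x\,\sigma_1g)&&\text{if }g_0=0.
\end{align*}
\end{lemma}

\begin{proof}
For $L_1$ we have
$$T=x\mat10{x-1}0,\qquad H=\mat g0{(x-1)g}{g_0},\qquad W=\mat10{xg}1.$$
Thus $e^TH=(xg,g_0)$ and $W^{-1}e=(1,1-xg)^T$, which gives the formula. For $L_2$ and $g_0=0$ we have
$$T=\mat x000,\qquad H=\mat g{xg/(1-x)}00,\qquad W=I.$$

For $L_3,\ldots,L_6$ we have $P_C=0$. Then $W=I$ and $L(g)=\sum_ng_n\,e^TT^nV^{-1}e$. The factor $e^TT^nV^{-1}e$ is the coefficient of $z^n$ in
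$$e^T(V-zU)^{-1}e=\frac{\delta(V-zU)}{\det(V-zU)}.$$
For the four layers this fraction is, in order,
$$\frac{2-x+z}{1+zx},\qquad\frac{2-x+zx}{1+zx^2},\qquad\frac{1+z}{1-z^2x},\qquad\frac{2-x+z(1-2x)}{1-zx+z^2x^2}.$$
Expanding in $z$ gives the four formulas. In the first two cases use $2-x-1/x=-(1-x)^2/x$.

For $L_7$ we have $T^2=xI$, so $g(T)=(\sigma_0g)I+(\sigma_1g)T$. Explicitly,
$$V=\mat100{-1},\qquad T=\mat0{-1}{-x}0,\qquad H=\mat{\sigma_0g}{\sigma_1g}{-x\sigma_1g}{-\sigma_0g}.$$
Hence $W=I-e\,(x\sigma_1g,\ \sigma_0g)$. With $q=1-\sigma_0g-x\sigma_1g$ we get $\det W=q$ and $We=qe$. The series $q$ has constant term $1$, and $e^THe=(1-x)\sigma_1g$.
\qed
\end{proof}

Several of these formulas require $g_0=0$, so we store a series $g$ as $xg$. A partial map $\Phi$ on $\PS$ is \emph{realizable} if some program over $L_1,\ldots,L_7$ takes $xg$ to $x\Phi(g)$ for all $g$ in the domain of $\Phi$. Compositions of realizable maps are realizable.

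Let $\tau$ multiply the coefficient of $x^n$ by $-1$, $1$, or $0$ according as $n\equiv0$, $1$, or $2\pmod3$. Then $\pi=\tau^2$ deletes the terms with $n\equiv2\pmod3$ and keeps the others.

\begin{lemma}\label{lem-one}
The following maps are realizable: multiplication by $x$ and by $1\pm x$, division by $1\pm x$, division by $x$ on $x\PS$, the map $g\mapsto\hat g$, and $\sigma_0,\sigma_1,\tau,\pi$.
\end{lemma}

\begin{proof}
$L_1$ realizes multiplication by $x$, and $L_2$ realizes division by $1-x$. On $x\PS$ the program $L_3L_2L_2$ realizes $\rho(g)=g(-x)/x$. From it we obtain the maps
$$\nu(g):=\rho(xg)=-g(-x),\qquad\nu(\rho(g))=g/x,\qquad\nu(xg)/x=g(-x).$$
The program $L_1L_3L_2$ realizes $g\mapsto(1-x)\nu(g)$. Since $\nu$ is an involution, we get multiplication by $1-x$. Conjugation with $\nu$ turns multiplication and division by $1-x$ into multiplication and division by $1+x$.

The program $L_4L_2L_2$ realizes $g\mapsto g(-x^2)$. Applied to $g(-x)$, it yields $\hat g$. The program $L_1L_5$ realizes $\sigma_0+\sigma_1$. By \eqref{eq-sigma}, applying it to $g/(1+x)$ yields $\sigma_1g$, and then $\sigma_0g=\sigma_1(xg)$.

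Finally, we can pass from $g$ to $x^3g(x^4)$. The layer $L_6$ takes $x\cdot x^3g(x^4)$ to $xf$, where
$$f=\sum_{n\ge0}g_n\bigl(\eta_{4n+3}\,x^{4n+2}+2(\eta_{4n+4}-\eta_{4n+3})\,x^{4n+3}-\eta_{4n+4}\,x^{4n+4}\bigr).$$
So $\sigma_1(\sigma_0f)=\sum_n\eta_{4n+3}\,g_nx^n=\tau g$.
\qed
\end{proof}

\subsection{Simulating two registers}

We encode a pair of series by
$$\pair{u,v}=u(x^3)+x\,v(x^3).$$
The exponents that are congruent to $2$ modulo $3$ serve as scratch space, which $\pi$ clears. A map on pairs is called realizable if the corresponding map on encodings is.

\begin{lemma}\label{lem-pairs}
The maps that send $(u,v)$ to the following pairs are realizable:
\begin{enumerate}[(1)]
\item $(v,u)$,
\item $(u,\alpha u+\beta v)$, for any fixed $\alpha,\beta\in\ZZ[x]$,
\item $(\hat u,\hat v)$,
\item $(\sigma_0u,\sigma_1v)$,
\item $(u,v/x)$, provided that $v(0)=0$,
\item $(u/(1-xv),0)$.
\end{enumerate}
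\end{lemma}

\begin{proof}
Sorting exponents modulo $3$ gives the identities
\begin{align*}
\tau\pair{u,v}&=\pair{-u,v},&\pi\bigl(x\pair{u,v}\bigr)&=\pair{0,u},\\
\pi\bigl((1+x)\pair{u,v}\bigr)&=\pair{u,u+v},&\pi\bigl(x(1+x)\pair{u,v}\bigr)&=\pair{xv,u},\\
\pi\bigl(x^2(1+x)\pair{u,v}\bigr)&=x^3\pair{u+v,v}.
\end{align*}
By Lemma~\ref{lem-one} and the left column, we can negate the first register and add either register to the other. This gives (1):
$$(u,v)\mapsto(-u,u+v)\mapsto(v,u+v)\mapsto(-v,u)\mapsto(v,u).$$
With the right column we can now clear either register or multiply it by $x$. For (5), multiply $u$ by $x$ and divide the encoding by $x^3$. To add $\pm x^ju$ to $v$, multiply $u$ by $\pm x^j$, add it to $v$, and undo the multiplication. This proves (2) for $\beta=1$.

For (3), substitute $x^2$ into the encoding and use
$$\pi\bigl((1+x)(u(x^6)+x^2v(x^6))\bigr)=\pair{\hat u+x\hat v,\hat u}.$$
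A swap, a subtraction, and (5) lead to $(\hat u,\hat v)$. Point (4) follows from $\sigma_1\pair{v,u}=\pair{\sigma_0u,\sigma_1v}$. To finish (2), put $f=\hat u+x\hat v$ and compute
$$(u,v)\mapsto(\hat u,\hat v)\mapsto(f,0)\mapsto(f,\hat\beta f)\mapsto(\sigma_0f,\sigma_1(\hat\beta f))=(u,\beta v).$$
Then add $\alpha u$ to the second register.

For (6), pass to $(\hat u,\hat v-\hat u)$ and multiply the encoding by $x^4$. Including the factor $x$ used for storage, the current series is
$$g=x^5u(x^6)+x^6\bigl(v(x^6)-u(x^6)\bigr).$$
Here $\sigma_1g=x^2u(x^3)$ and $\sigma_0g+x\sigma_1g=x^3v(x^3)$. Therefore
$$L_7(g)=x\cdot x(1-x)\,\pair{u/(1-xv),0},$$
and it remains to divide by $x$ and by $1-x$.
\qed
\end{proof}

From the division in (6) we obtain multiplication, up to an error of exponentially high order. We never divide by an integer other than $\pm1$, which is why one construction will serve for all rings $\ZZ_n$.

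\begin{lemma}\label{lem-product}
Let $k\ge1$ and $N=2^k$. The map
$$(u,v)\mapsto\Bigl(\frac{u}{1-x^{N+1}v^N},\ \frac{uv}{1-x^{N+1}v^N}\Bigr)$$
is realized by a program of length $O(k)$ that can be constructed in space $O(\log k)$.
\end{lemma}

\begin{proof}
We use the maps of Lemma~\ref{lem-pairs}. Multiply $v$ by $x$, apply (3) $k$ times, and apply (6). The first register now holds
$$f=\frac{u(x^N)}{1-x\cdot x^Nv(x^N)}=\sum_{i=0}^{N-1}x^if_i(x^N),\qquad\text{where }f_i=\frac{(xv)^i\,u}{1-x\,(xv)^N}.$$
The second equality comes from grouping the terms of the geometric series by their index modulo $N$. Copy $f$ to the second register and apply (4). Then apply $\sigma_0$ to both registers $k-1$ times, which is possible by (2), (4), and \eqref{eq-sigma}. The result is $(f_0,f_1)$. Finish with (5).
\qed
\end{proof}

\begin{definition}
A \emph{register program} is a sequence of instructions, each of which replaces a pair $(u,v)$ by one of
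$$(v,u),\qquad(u,\alpha u+\beta v),\qquad(\hat u,\hat v),\qquad(\sigma_0u,\sigma_1v),\qquad(u,uv),$$
where $\alpha,\beta\in\{0,1,-1,x,1+x\}$. It starts with $(1,0)$. Its \emph{output} is the constant term of the first register at the end.
\end{definition}

\begin{lemma}\label{lem-simulate}
From a register program with output $c$ one can construct in logspace an MTDD $G$ with $\det(\val(G))=1-c$. It has entries $0$ and $1$, width at most three, and row width at most four.
\end{lemma}

\begin{proof}
We build a layer program. It begins with $L_3L_1L_5$, which acts by
$$1\ \mapsto\ 2-x\ \mapsto\ 2-2x+x^2\ \mapsto\ x=x\pair{1,0}.$$
Let the register program have length $\ell$. Translate each product instruction by Lemma~\ref{lem-product} with $k=\ell$, and every other instruction by Lemma~\ref{lem-pairs}.

After $j$ instructions the simulated registers agree with the true ones modulo $x^{2^{\ell-j}}$. This follows by induction: every instruction sends pairs that agree modulo $x^{2M}$ to pairs that agree modulo $x^M$, and the map of Lemma~\ref{lem-product} agrees with the product instruction modulo $x^{2^\ell}$. So we arrive at a series $x\pair{u,v}$ with $u(0)=c$. One more layer $L_3$ turns it into a series with constant term $c$. Now apply Corollary~\ref{cor-program}.
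\qed
\end{proof}

\subsection{Evaluating quantified expressions}

\begin{lemma}\label{lem-evaluate}
From a quantified expression one can construct in logspace a register program that outputs its value.
\end{lemma}

\begin{proof}
Let the formula have variables $z_1,\ldots,z_n$ and $m$ clauses, where we may assume $n,m\ge1$. Put $k=n+m$ and $s=2nk$. Take further variables $\bar z_1,\ldots,\bar z_n,t$. For $0\le i\le n$, the \emph{$i$-code} of a polynomial in
$$z_i,\ \bar z_i,\ z_{i-1},\ \bar z_{i-1},\ \ldots,\ z_1,\ \bar z_1,\ t$$
is obtained by replacing these variables, in this order, by $x,x^{2^k},x^{2^{2k}},\ldots$

Let $\mu_j$ be the product of all $\bar z_i$ such that $z_i$ is a literal of clause $j$ and all $z_i$ such that $\neg z_i$ is a literal of clause $j$. Its $n$-code is $x^{a_j}$ for some $a_j<2^s$. Define $b_0=0$ and $b_j=2^sb_{j-1}+a_j$, so that $b_j<2^{js}$. Let
$$p_n=\prod_{j=1}^m\bigl(1-\mu_j\,t^{b_{j-1}}\bigr),\qquad p_{i-1}=p_i|_{z_i=0,\,\bar z_i=1}\ \circ_i\ p_i|_{z_i=1,\,\bar z_i=0}.$$
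If the $z_j$ are boolean, $\bar z_j=1-z_j$, and $t=1$, then $p_n$ equals $\varphi_n$, and by induction $p_i$ equals $\varphi_i$. So the value of the expression is $p_0(1)$. Each step from $p_i$ to $p_{i-1}$ at most doubles the degree in any variable. Hence every $p_i$ has degree at most $2^nm<2^k$ in each $z_j$ and $\bar z_j$, and degree less than $2^{k+ms}$ in $t$.

\smallskip\noindent
\emph{Step 1: computing $p_n$.} The $n$-code of $p_n$ is $\prod_j(1-x^{b_j})$. With $f=\hat u+x\hat v$, a constant number of instructions gives
$$(u,v)\mapsto(\hat u,\hat v)\mapsto(f,\hat v)\mapsto(f,f\hat v).$$
Applying the instruction $(\sigma_0,\sigma_1)$ to this pair yields $(u,v^2)$. Applying it to $(f-f\hat v,f)$ instead yields $(u(1-v),v)$. So both of these operations are available.

Start by passing to $(1,1)=(1,x^{b_0})$. For $j=1,\ldots,m$, run through the $s$ bits of $a_j$, most significant first. For each bit square $v$, and multiply it by $x$ if the bit is $1$. This changes $v$ from $x^{b_{j-1}}$ to $x^{b_j}$. Then replace $u$ by $u(1-v)$. (The variable $t$ absorbs the old exponent of $v$, so that $v$ never has to be reset.)

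\smallskip\noindent
\emph{Step 2: passing from $p_i$ to $p_{i-1}$.} By \eqref{eq-sigma}, two instructions compute
$$\Theta(u,v)=(\sigma_0u,\ \sigma_0v+\sigma_1v).$$
If $q=\sum_{a<2^k}x^aq_a(x^{2^k})$, then $\sigma_0^kq=q_0$ and $(\sigma_0+\sigma_1)^kq=\sum_aq_a$. By the degree bound, $\Theta^k$ therefore sets the first variable of the encoded polynomial to $0$ in the first register and to $1$ in the second. It also moves each remaining variable one place forward in the code.

Suppose that $u$ is the $i$-code of $p_i$. Copy $u$ to $v$, apply $\Theta^k$, swap, and apply $\Theta^k$ again. Now $u$ and $v$ are the $(i-1)$-codes of $p_i|_{z_i=1,\bar z_i=0}$ and $p_i|_{z_i=0,\bar z_i=1}$, respectively. One instruction replaces $v$ by $v\circ_iu$. After a swap, $u$ is the $(i-1)$-code of $p_{i-1}$. Do this for $i=n,\ldots,1$.

\smallskip\noindent
\emph{Step 3: setting $t=1$.} Now $u=p_0(x)$. Copy it to $v$, apply $\Theta^{k+ms}$, and swap. The first register holds the sum of the coefficients of $p_0$, which is $p_0(1)$.

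\smallskip
All loops have polynomial length, and each bit of $a_j$ can be read off clause $j$. So the program can be written in logspace.
\qed
\end{proof}

\begin{theorem}\label{thm-hard}
Consider MTDDs $G$ with entries $0$ and $1$, width at most three, and row width at most four.
\begin{enumerate}[(1)]
\item Computing $\det(\val(G))$ over $\ZZ$ is $\Gap$-complete.
\item Over $\ZZ$ and over every $\ZZ_n$ with $n\ge2$, deciding whether $\det(\val(G))=0$ is $\PSPACE$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Both upper bounds hold for arbitrary MTDDs \cite[Section~6.3]{LS}. Let $F\in\Gap$. Then $1-F\in\Gap$ as well. Apply Lemmas~\ref{lem-normal}, \ref{lem-evaluate}, and \ref{lem-simulate} to $1-F$. From an input $y$ they produce in logspace an MTDD of the required form with determinant $F(y)$. This proves (1). For (2), let $F$ be the characteristic function of the complement of a language in $\PSPACE$. The determinant is $0$ on the language and $1$ outside it, over $\ZZ$ and hence over every $\ZZ_n$.
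\qed
\end{proof}

\section{Determinants below the threshold}

For smaller widths, two or three numbers take the place of the power series. Both reductions come from the following identity.

\begin{lemma}\label{lem-rank-one}
Let $K\in\QQ^{s\times s}$, $b\in\QQ^s$, and $Y_1,\ldots,Y_s\in\QQ^{d\times d}$. With $\kappa=\adj(K)\,b$ we have
$$\det\bigl(K\otimes I+b\otimes(Y_1\ \cdots\ Y_s)\bigr)=\det\Bigl(\det(K)\,I+\sum_{j=1}^s\kappa_jY_j\Bigr).$$
\end{lemma}

\begin{proof}
For invertible $K$, Sylvester's identity turns the left-hand side into
$$\det(K)^d\,\det\Bigl(I+\sum_j(K^{-1}b)_jY_j\Bigr),$$
which equals the right-hand side. Both sides are polynomials in the entries of $K$, so they agree for all $K$.
\qed
\end{proof}

In the next two proofs we lift scalars from $\ZZ_n$ to $\ZZ$. We assume that the height $h$ is at least two, since smaller matrices can be written down.

\subsection{Width two}

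\begin{theorem}\label{thm-two}
For MTDDs $G$ of width at most two over $\ZZ$ or $\ZZ_n$, one can decide in polynomial time whether $\det(\val(G))=0$.
\end{theorem}

\begin{proof}
For $1\le i\le h$ let $A_i$ and $C_i$ be the values of the variables of height $i$, with $A_i=C_i$ if there is only one. Put $Z_i=A_i-C_i$. The rules give matrices $P_i\in\{0,1\}^{2\times2}$ and $\Delta_i\in\{0,\pm1\}^{2\times2}$ with
$$Z_{i+1}=\Delta_i\otimes Z_i,\qquad C_{i+1}=J\otimes C_i+P_i\otimes Z_i.$$
In particular, $\det Z_{i+1}=(\det\Delta_i)^{2^i}(\det Z_i)^2$. Let $E_i(p,q)=\det(pZ_i+qC_i)$. We claim that
\begin{equation}\label{eq-two}
E_{i+1}(p,q)=\det Z_i\cdot E_i\bigl(\det K,\ q\,\delta(K)\bigr),\qquad\text{where }K=p\Delta_i+qP_i.
\end{equation}
If $Z_i$ is invertible over $\QQ$, factor out $I\otimes Z_i$ and apply Lemma~\ref{lem-rank-one} with $b=e$ and $Y_1=Y_2=qZ_i^{-1}C_i$. The general case follows because \eqref{eq-two} is a polynomial identity in the entries of $Z_i$ and $C_i$.

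Starting from $(p_h,q_h)=(0,1)$, equation \eqref{eq-two} defines integer pairs $(p_i,q_i)$ with
$$\det(\val(G))=E_1(p_1,q_1)\prod_{i=1}^{h-1}\det Z_i.$$
Over $\ZZ_n$ we evaluate these recurrences modulo $n$ and are done.

Over $\ZZ$ it is easy to check whether one of the factors $\det Z_i$ vanishes. Assume that none does. Then $E_1$ is a nonzero quadratic form. Let $M\ge1$ be the largest absolute value of its coefficients. The numbers $p_i,q_i$ may have exponentially many bits, but we only need to know whether $(p_1,q_1)$ is $(0,0)$ or a projective zero of $E_1$. Define the \emph{size} of a rational projective point $(p:q)$, with $p,q$ coprime integers, as $\max(|p|,|q|)$. By the rational root theorem, all rational zeros of $E_1$ have size at most $M$.

Each step $(p_{i+1},q_{i+1})\mapsto(p_i,q_i)$ is given by a pair of quadratic forms from a fixed finite list. There is a constant $c\ge1$ such that every pair on the list has one of the following properties:
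\begin{enumerate}[(a)]
\item both forms are zero;
\item all points of size greater than $c$ are sent to one fixed projective point;
\item every point of size $m>c$ is sent to a projective point of size at least $m/c$.
\end{enumerate}
This is the usual height estimate for rational maps, see \cite{Sil07}; we recall the argument. If (a) fails, cancel the greatest common divisor of the two forms, which has finitely many projective zeros. Coprime integer forms $F_1,F_2$ of some degree $d$ remain. If $d=0$, then (b) holds. Otherwise their resultant $R$ is nonzero, and both $Rp^{2d-1}$ and $Rq^{2d-1}$ are combinations of $F_1,F_2$ whose coefficients are integer forms of degree $d-1$. For coprime $p,q$ of size $m$, it follows that $\gcd(F_1(p,q),F_2(p,q))$ divides $R$ and that $\max_j|F_j(p,q)|=\Omega(m^d)$. This gives (c).

Call $(p_i:q_i)$ \emph{large} if its size exceeds $c^iM$. We follow the sequence from $i=h$ down to $i=1$. If $(0,0)$ occurs, the determinant vanishes. A point that is not large is stored in lowest terms, with $O(h+\log M)$ bits. For a large point we store only that it is large. This suffices for the next step: the result is known in cases (a) and (b), and it is large again in case (c). At the end, a large point is not a zero of $E_1$, and any other point can be substituted into $E_1$.
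\qed
\end{proof}

\subsection{Row width three}

\begin{theorem}\label{thm-rows}
From an MTDD $G$ of row width at most three one can construct in polynomial time an arithmetic circuit with gates $+,-,\cdot$ that evaluates to $\det(\val(G))$. Hence deciding whether $\det(\val(G))=0$ is in $\Ptime$ over $\ZZ_n$ and in $\coRP$ over $\ZZ$.
\end{theorem}

\begin{proof}
For $1\le i\le h$ let $R_{i,0},R_{i,1},R_{i,2}$ be the $(2^{i-1}\times2^i)$-matrices produced by the rows of height $i$, with repetitions if there are fewer than three. Number them so that $R_{h,1}$ is the upper half of $\val(G)$ and $R_{h,0}$ the lower half. For $\lambda=(\lambda_0,\lambda_1,\lambda_2)\in\ZZ^3$ put
$$Z_i=\begin{pmatrix}R_{i,1}-R_{i,0}\\R_{i,2}-R_{i,0}\end{pmatrix},\qquad
E_i(\lambda)=\det\begin{pmatrix}R_{i,1}-R_{i,0}\ &\ -\lambda_1I\\R_{i,2}-R_{i,0}\ &\ -\lambda_2I\\R_{i,0}\ &\ \lambda_0I\end{pmatrix}.$$
Then $E_h(0,0,1)=\det(\val(G))$, because the sign from exchanging the last two block rows cancels $\det(-I)$.

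Suppose first that $Z_i$ is invertible over $\QQ$. Write $R_{i,0}Z_i^{-1}=(Y_1\ \ Y_2)$ with square blocks. Then
$$R_{i,1}Z_i^{-1}=(Y_1+I\ \ \ Y_2),\qquad R_{i,2}Z_i^{-1}=(Y_1\ \ \ Y_2+I),$$
and taking a Schur complement gives
\begin{equation}\label{eq-schur}
E_i(\lambda)=\det Z_i\cdot\det(\lambda_0I+\lambda_1Y_1+\lambda_2Y_2).
\end{equation}
Every $R_{i+1,j}$ is a $(2\times2)$-block matrix with blocks from $\{R_{i,0},R_{i,1},R_{i,2}\}$. Multiply the matrix that defines $E_{i+1}(\lambda)$ on the right by $\mathrm{diag}(Z_i^{-1},Z_i^{-1},I)$. The matrices $Y_1,Y_2$ cancel in the differences, so the result has the form
$$K\otimes I+b\otimes(Y_1\ \ Y_2\ \ Y_1\ \ Y_2\ \ 0\ \ 0),\qquad b=(0,0,0,0,1,1)^T.$$
Here $K$ is a $(6\times6)$-matrix. Its first four columns have entries $0,\pm1$ and are determined by the rules. Its last two columns are $(-\lambda_1,-\lambda_2,\lambda_0)^T\otimes I$. Let $\kappa=\adj(K)b$, and let $K_0$ be the upper left $(4\times4)$-block of $K$. Lemma~\ref{lem-rank-one} and \eqref{eq-schur} give the first of the following equations, and $Z_{i+1}=(K_0\otimes I)\,\mathrm{diag}(Z_i,Z_i)$ gives the second:
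\begin{align*}
E_{i+1}(\lambda)&=\det Z_i\cdot E_i(\det K,\ \kappa_1+\kappa_3,\ \kappa_2+\kappa_4),\\
\det Z_{i+1}&=(\det K_0)^{2^{i-1}}(\det Z_i)^2.
\end{align*}
Both are polynomial identities in the entries of the $R_{i,j}$, so they also hold for singular $Z_i$.

The determinants $E_1(\lambda)$ and $\det Z_1$ have dimensions three and two. With repeated squaring, the recurrences therefore yield a circuit of polynomial size. It can be evaluated modulo $n$ in polynomial time. Testing whether such a circuit evaluates to the integer $0$ is in $\coRP$ \cite{IM83}.
\qed
\end{proof}

Theorems~\ref{thm-hard}, \ref{thm-two}, and \ref{thm-rows} cover every choice of the two parameters.

\begin{corollary}
Fix $w,r\ge1$. For MTDDs over $S$ of width at most $w$ and row width at most $r$, vanishing of the determinant is $\PSPACE$-complete if $w\ge3$ and $r\ge4$. In all other cases it is in $\coRP$, and even in $\Ptime$ if $w\le2$ or $S=\ZZ_n$.
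\end{corollary}

\subsection{Width two with addition}

We finally allow arbitrary linear combinations. We need the following theorem \cite{AGS26}: for $\mathbb{F}=\QQ$ or a finite field, it can be decided in $\CH$ whether a given system of polynomial equations over $\mathbb{F}$ has a solution in the algebraic closure $\overline{\mathbb{F}}$.

\begin{theorem}\label{thm-train}
Let $S$ be $\ZZ$ or $\ZZ_p$ with $p$ prime. Vanishing of the determinant is $\PSPACE$-hard for tensor trains of rank three over $S$. For rank two, and hence for $\MTDD_+$ of width two, it belongs to $\CH$. For tensor trains of rank two over $\ZZ$ it is $\NP$-hard.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm-hard}. Let $\mathbb{F}$ be the field of fractions of $S$. We claim that for $P,Q\in\overline{\mathbb{F}}^{2\times2}$ and $A,B\in\overline{\mathbb{F}}^{d\times d}$, the matrix $P\otimes A+Q\otimes B$ is singular if and only if
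\begin{equation}\label{eq-pencil}
\det(sA+tB)=\det(tP-sQ)=0\qquad\text{for some }(s,t)\ne(0,0).
\end{equation}
Some nontrivial linear combination of $A$ and $B$ is singular. So there is a vector $v\ne0$ such that $Av$ and $Bv$ lie on a common line. By induction, there are bases of the domain and the codomain in which $A$ and $B$ are both upper triangular. If $\alpha_j$ and $\beta_j$ are their diagonal entries, then up to nonzero constant factors
$$\det(P\otimes A+Q\otimes B)=\prod_j\det(\alpha_jP+\beta_jQ),\qquad\det(sA+tB)=\prod_j(s\alpha_j+t\beta_j).$$
If some $(\alpha_j,\beta_j)$ is $(0,0)$, both products vanish identically. Then \eqref{eq-pencil} holds, because the quadratic form $\det(tP-sQ)$ has a nontrivial zero. Otherwise the projective zeros of the second product are the points $(-\beta_j:\alpha_j)$, and the claim follows again.

Now let $A_i=M_{i,1}$ and $B_i=M_{i,2}$ be the matrices of a tensor train of rank two. Then
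$$sA_i+tB_i=P_i(s,t)\otimes A_{i-1}+Q_i(s,t)\otimes B_{i-1},$$
where $P_i$ and $Q_i$ are given $(2\times2)$-matrices of linear forms. By the claim and induction, $A_h$ is singular if and only if there are nonzero pairs $(s_i,t_i)$ over $\overline{\mathbb{F}}$ with $(s_h,t_h)=(1,0)$, $s_0A_0+t_0B_0=0$, and
$$\det\bigl(t_{i-1}P_i(s_i,t_i)-s_{i-1}Q_i(s_i,t_i)\bigr)=0\qquad(1\le i\le h).$$
That $(s_i,t_i)$ is nonzero is expressed by $s_is_i'+t_it_i'=1$ with new unknowns. We obtain $O(h)$ equations of degree at most four, and \cite{AGS26} applies.

For $\NP$-hardness, take an instance $a_1,\ldots,a_h,b$ of Subset Sum. Put $A_0=-b$, $B_0=1$, and
$$A_i=I\otimes A_{i-1}+\mathrm{diag}(0,a_i)\otimes B_{i-1},\qquad B_i=I\otimes B_{i-1}.$$
Then $A_h$ is diagonal, and its diagonal entries are the subset sums minus $b$.
\qed
\end{proof}

\section{Conclusion and future work}

Three variables and four rows per height already give the determinant of an MTDD its full complexity. With one variable or one row fewer, vanishing can be tested efficiently. Two gaps remain on the easier side. For row width three over $\ZZ$ our test is randomized, and we do not know whether it can be made deterministic. The size argument of Theorem~\ref{thm-two} does not carry over directly, because quadratic maps of the projective plane can shrink points by more than a constant factor. For integer tensor trains of rank two, the exact complexity between $\NP$ and $\CH$ is open.

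\end{document}
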